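\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\sm}{\setminus}
\newcommand{\wsat}{\operatorname{wsat}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\tok}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Weak saturation numbers up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak saturation number of a graph $F$ satisfies $\wsat(n,F)=w_Fn+o(n)$, and Ascoli and He determined which rational numbers occur as $w_F$. We ask which functions occur as $\wsat(n,F)+O(1)$. We answer this for all polynomial-time computable functions that are close to linear in a mild sense. If the slope exceeds $3/2$ and is not $2$, then subadditivity is the only restriction, and $F$ can be taken connected. For every other slope the error term must be bounded. In particular, Tuza's conjecture that $\wsat(n,F)=w_Fn+O(1)$ is true whenever $w_F\le 3/2$ or $w_F=2$, and has counterexamples at every other rational slope, with essentially arbitrary error terms.
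\end{abstract}

\section{Introduction}

Let $F$ be a nonempty graph without isolated vertices, and let $\delta_F$ be its minimum degree. An \emph{$F$-bootstrap percolation process} adds edges to a graph one at a time, in such a way that each edge lies in a copy of $F$ as soon as it is added. An $n$-vertex graph is \emph{weakly $F$-saturated} if some such process turns it into $K_n$, and $\wsat(n,F)$ denotes the least number of edges in such a graph. These notions go back to Bollob\'as~\cite{Bol68}, whose problem of computing $\wsat(n,K_s)$ was solved by algebraic methods~\cite{Lov,Fra,Kal,Alon}.

Call a function $f$ \emph{almost subadditive} if $f(m+n)\le f(m)+f(n)+O(1)$. Alon~\cite{Alon} observed that $\wsat(n,F)$ has this property, so that the \emph{weak saturation limit} $w_F=\lim_n \wsat(n,F)/n$ exists. It satisfies
\begin{equation}\label{eq:range}
\frac{\delta_F}{2}-\frac1{\delta_F+1}\le w_F\le\delta_F-1;
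\end{equation}
see Faudree, Gould and Jacobson~\cite{FGJ} and Terekhov and Zhukovskii~\cite{TZ}. The latter authors asked which values in this interval occur. Ascoli and He~\cite{AH} gave the answer for rational values: they are the rationals $w\ge 3/2$ and the members of
\[
\mathcal W=\{0,1\}\cup\{1-1/k:k\ge3\}\cup\{3/2-1/k:k\ge4\text{ even}\}.
\]
They also showed that every limit below $3/2$ lies in $\mathcal W$, and conjectured that $w_F$ is always rational (see also~\cite{KMN}). As for the next term, Tuza~\cite{Tuza} conjectured that $\wsat(n,F)=w_Fn+O(1)$ for every $F$. This is known when $w_F=\delta_F-1$~\cite{TZ} and when $w_F<\delta_F/2$~\cite{AH}.

We extend the theorem of Ascoli and He from the limit to the whole function. There are only countably many graphs, so some effectiveness hypothesis on the function is needed. We use the following one.

\begin{definition}
A function $f:\Z_{\ge0}\to\Z$ is \emph{tame with slope $w$} if it is computable in time polynomial in $\log n$ and, writing $g(n)=f(n)-wn$, the quantity
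\[
\omega(t)=\sup\{|g(m)-g(n)|:|m-n|\le t\}
\]
is $O(t/(\log t)^C)$ for every fixed $C$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be tame with slope $w$. There is a graph $F$ with $\wsat(n,F)=f(n)+O(1)$ if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $w\in(3/2,2)\cup(2,\infty)$ and $f$ is almost subadditive.
\item $w\in\mathcal W\cup\{3/2,2\}$ and $f(n)=wn+O(1)$.
\end{enumerate}
\end{theorem}

The functions $f(n)=\floor{wn}$ with $w$ rational give back the list of Ascoli and He. Beyond these, there are graphs whose weak saturation numbers are, up to $O(1)$,
\[
\pi n,\qquad \tfrac74n+\sqrt n,\qquad 3n+n^{0.99},\qquad \sqrt3\,n+\log\log n,\qquad \tfrac52n+\log^*n.
\]
So both conjectures above are false. The error term can also oscillate: it can be the least number of terms $\pm2^i$ with sum $n$. On the other hand, no graph has weak saturation number $2n+\sqrt n+O(1)$.

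Theorem~\ref{thm:main} has two halves, according to the position of $w_F$ in the interval~\eqref{eq:range}. The first needs no tameness hypothesis. Its new case is $w_F=\delta_F/2$.

\begin{theorem}[Sparse Regime]\label{thm:sparse}
If $w_F\le\delta_F/2$, then $\wsat(n,F)=w_Fn+O(1)$.
\end{theorem}

Immediately above $\delta_F/2$, subadditivity becomes the only restriction on tame functions.

\begin{theorem}[Dense Regime]\label{thm:dense}
Let $\delta\ge3$ be an integer and let $\delta/2<w<\delta-1$. For every almost subadditive tame function $f$ with slope $w$, there is a connected graph $F$ with $\delta_F=\delta$ and $\wsat(n,F)=f(n)+O(1)$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, note that the intervals $(\delta/2,\delta-1)$ for $\delta\ge3$ have union $(3/2,2)\cup(2,\infty)$. For slopes in this set, Theorem~\ref{thm:dense} gives sufficiency and Alon's observation gives necessity. If $w_F$ is outside this set, then $w_F\le\delta_F/2$ or $w_F=\delta_F-1$, so the error term is bounded. By~\cite{AH}, the limits outside this set are exactly the members of $\mathcal W\cup\{3/2,2\}$.

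Section~\ref{sec:prelim} collects some tools. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}, using the rotations of Ascoli and He to find a long path-like piece in an extremal graph. Section~\ref{sec:dense} proves Theorem~\ref{thm:dense}. There we encode $f$ in a system of local rules that tolerates faults, and then encode the rules in a single graph. Section~\ref{sec:conclusion} discusses the functions that our theorem does not cover.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. For a set $S$ of vertices in a graph $G$, we write $e(S)$ for the number of edges inside $S$, $\partial S$ for the number of edges leaving $S$, and $m_G(S)=e(S)+\partial S$. Put $v=|V(F)|$. We use two standard inequalities (see~\cite{TZ}):
\begin{equation}\label{eq:basic}
\wsat(n,F)\ge w_Fn-O(1),\qquad \wsat(n+1,F)\le\wsat(n,F)+\delta_F-1\quad(n\ge v).
\end{equation}
We also use the \emph{clique rule}: a missing edge can be added if both of its ends are complete to a common clique of order $v$.

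The upper bounds in~\cite{TZ,AH} come from copying a set of vertices many times. We need the following version of this idea.

\begin{lemma}\label{lem:copy}
Let $G$ be weakly $F$-saturated, let $S\subseteq V(G)$ satisfy $|V(G)\sm S|\ge v$, and suppose that $t$ vertices outside $S$ have a neighbor in $S$. Then for all $j\ge1$,
\[
\wsat(j|S|+t+2v,F)\le j\,m_G(S)+\binom{t+2v}{2}.
\]
\end{lemma}
\begin{proof}
Let $T$ be the set of these $t$ vertices. Take a clique on $K=T\cup K_0$, where $K_0$ consists of $2v$ new vertices, and attach $j$ copies of $S$ to $T$ as in $G$. By the clique rule, it suffices to make one copy of $S$ complete to $K$.

Follow a process on $G$, maintaining two properties. First, every edge inside $S\cup T$ that is present in that process is present in ours. Second, every $x\in S$ that has acquired a neighbor outside $S\cup T$ is complete to $K$. Suppose an edge $xy$ with $x\in S$ is added. Take the copy of $F$ it creates, and map the vertices of this copy outside $S\cup T$ injectively into $K_0$. All edges of the image are present, except possibly the image of $xy$. If $y\in S\cup T$, we can thus add $xy$. Otherwise $y$ may be sent to any vertex of $K_0$, so $x$ becomes complete to $K_0$, and then to $K$ by the clique rule.

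At the end, $S$ is complete to $K$ unless $V(G)=S\cup T$. In that case $S$ is complete to $T$ and $|T|\ge v$, so the clique rule finishes the proof.
\end{proof}

We need two known families of expanders.

\begin{lemma}\label{lem:cubic}
For every $\gamma$ and every sufficiently large even $p$, there is a Hamiltonian cubic graph on $p$ vertices, of girth greater than $\gamma$, in which $\partial S\ge|S|/6$ whenever $|S|\le p/2$.
\end{lemma}
\begin{proof}
A random cubic graph is Hamiltonian~\cite{RW} and has this expansion~\cite{Bol88} with probability tending to $1$. It has girth greater than $\gamma$ with probability bounded away from $0$~\cite{Bol80}.
\end{proof}

\begin{lemma}\label{lem:margulis}
Let $\pi_1,\dots,\pi_4$ be the permutations of $\Z_p^2$ sending $(x,y)$ to $(x+2y,y)$, $(x+2y+1,y)$, $(x,y+2x)$ and $(x,y+2x+1)$. If $z:\Z_p^2\to\Z_{\ge0}$ has integer median $z^*$, then
\[
\sum_u|z(u)-z^*|\le C_0\sum_{a=1}^4\sum_u|z(u)-z(\pi_au)|,
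\]
where $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
These permutations define the Margulis--Gabber--Galil graph, whose edge expansion is bounded below by an absolute positive constant~\cite{GG}, \cite[Section 8]{HLW}. Apply this to the sets $\{z>i\}$ for $i\ge z^*$ and $\{z<i\}$ for $i\le z^*$, and sum.
\end{proof}

\section{The Sparse Regime}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}. The case $w_F<\delta_F/2$ is~\cite[Theorem 1.5]{AH}, so let $\delta=\delta_F$ and $w_F=\delta/2$. By~\eqref{eq:basic}, only the upper bound is needed. It follows from Lemma~\ref{lem:copy} and~\eqref{eq:basic} unless
\begin{equation}\label{eq:star}
m_G(S)>\delta|S|/2\quad\text{whenever $G$ is weakly $F$-saturated, $S\ne\emptyset$ and $|V(G)\sm S|\ge v$.}
\end{equation}
We therefore assume~\eqref{eq:star}.

We first recall the activation partition and the rotations of~\cite[Section 3]{AH}, in a slightly different form. Let $G$ be a minimum weakly $F$-saturated graph on $n$ vertices. Fix a process $G=G_0\subset G_1\subset\dots\subset K_n$, in which the $j$th edge $e_j$ creates a copy $Q_j$ of $F$. Extend the list $Q_1,Q_2,\dots$ by further copies of $F$ in $K_n$, with $G_j=K_n$, until all vertices are covered. Let $S_j=V(Q_j)\sm\bigcup_{i<j}V(Q_i)$, and let $E_j$ be the set of edges of $Q_j$ with an end in $S_j$. The nonempty sets $S_j$ are the \emph{parts}.

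Let $\hat G$ be $G$ together with those edges $e_j$ for which $S_j\ne\emptyset$. The sets $E_j$ are disjoint subsets of $E(\hat G)$, and the remaining edges of $\hat G$ are \emph{free}. A \emph{rotation} is a graph obtained from $\hat G$ by deleting one edge of each nonempty $E_j$.

\begin{lemma}[\cite{AH}]\label{lem:rotation}
Every rotation is weakly $F$-saturated and has at most $e(G)$ edges.
\end{lemma}
\begin{proof}
The bound on the number of edges is clear. We show by induction on $j$ that we can obtain every edge of $G_j$ other than the deleted edges of the sets $E_i$ with $i>j$. None of these sets meets $Q_j$. So at step $j$, the only edge of $Q_j$ that can be missing is $e_j$ if $S_j=\emptyset$, and the deleted edge of $E_j$ otherwise. We add it.
\end{proof}

An edge of $E_j$ with only one end in $S_j$ is an \emph{arc}, directed away from $S_j$. For a union $p$ of parts, let $x(p)$ be the number of arcs leaving $p$, and put
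\[
\operatorname{ex}(p)=\sum_{\emptyset\ne S_j\subseteq p}(|E_j|-1)+\#\{\text{free edges inside }p\}-\frac{\delta|p|}2,
\qquad s(p)=2\operatorname{ex}(p)+2-x(p).
\]
The number $s(p)$ is an integer, and it is nonnegative for a single part because $2|E_j|\ge\delta|S_j|+x(S_j)$. If there are at least three arcs between disjoint unions $p$ and $p'$, then $s(p\cup p')\ge s(p)+s(p')+1$. Starting from the parts, merge such pairs for as long as possible, and call the resulting sets \emph{clusters}. A cluster $p$ consists of at most $s(p)+1$ parts.

A part sends at most two arcs to any other cluster. If it sends two, they form a \emph{double arc}; if it sends one, that arc is \emph{single}. Let $H$ be the multigraph on the clusters whose edges are the double arcs and the free edges between distinct clusters. Let $\sigma(p)$ be the degree of $p$ in $H$, and let $\rho(p)$ be $s(p)$ plus the number of single arcs leaving $p$. Then $\operatorname{ex}(p)$ equals $\rho(p)/2-1$ plus the number of double arcs leaving $p$. Counting the edges of a rotation gives
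\begin{equation}\label{eq:total}
\sum_p(\rho(p)+\sigma(p)-2)\le2e(G)-\delta n=o(n).
\end{equation}

Let $\mathcal D$ be a set of clusters with union $S$, and suppose that no part outside $S$ sends arcs to two different members of $\mathcal D$. Choose a rotation $G'$ that deletes an arc into $S$ from every outside part that has one. Then
\begin{equation}\label{eq:local}
m_{G'}(S)-\frac{\delta|S|}2=\sum_{p\in\mathcal D}\Big(\frac{\rho(p)}2-1\Big)+\#\{\text{edges of $H$ meeting }\mathcal D\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Fix a set $U$ of $v$ vertices. Call a cluster $p$ \emph{special} if it meets $U$ or if $\rho(p)+\sigma(p)\ge3$, and \emph{ordinary} otherwise. For ordinary $p$, applying~\eqref{eq:star} and~\eqref{eq:local} to $\mathcal D=\{p\}$ gives $\rho(p)/2+\sigma(p)>1$. Hence $(\rho(p),\sigma(p))$ is $(0,2)$ or $(1,1)$. By~\eqref{eq:total}, the sum of $\rho+\sigma$ over the special clusters is $o(n)$.

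The ordinary clusters induce a disjoint union of paths and cycles in $H$. We claim that each component $\mathcal D$ of this union is joined to a special cluster in $H$, or receives a single arc from a special cluster. Suppose not. Since an ordinary cluster sends at most one single arc, \eqref{eq:local} applies to $\mathcal D$. Its right-hand side is $\sum_{p\in\mathcal D}(\rho(p)+\sigma(p)-2)/2=0$, contradicting~\eqref{eq:star}.

Thus there are $o(n)$ components, and each has at most two clusters with $\rho=1$. In particular $\sum_p\rho(p)=o(n)$, so there are $o(n)$ single arcs. Discard the special clusters, the clusters with $\rho=1$, and the clusters that receive a single arc. These are $o(n)$ clusters containing $o(n)$ vertices. Each remaining cluster is one part, and so has at most $v$ vertices. The remaining clusters form $o(n)$ paths and cycles in $H$. Taking $n$ large, we find an arbitrarily long one.

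Let $S$ be the union of a proper segment of $k$ clusters of this path or cycle. At most four edges of $\hat G$ leave $S$. Each of the $k$ clusters has $\rho=0$, and they span $k-1$ edges of $H$. So every rotation $G'$ satisfies
\[
m_{G'}(S)\le\delta|S|/2-k+(k-1)+4.
\]
We can choose $|S|$ within $v$ of any prescribed value. Lemma~\ref{lem:copy} with $j=1$ and $t\le4$, followed by~\eqref{eq:basic}, now gives $\wsat(n',F)\le\delta n'/2+O(1)$ for all $n'$.
\end{proof}

\section{The Dense Regime}\label{sec:dense}

In this section we prove Theorem~\ref{thm:dense}. Fix $\delta$, $w$ and $f$ as in the theorem. After setting $f(0)=0$ and adding a constant to the other values, we may assume that $f$ is subadditive. Recall that $g(n)=f(n)-wn$.

\subsection{Networks}

Put $d=34$ and $r=3$. A \emph{network} $\N$ is a finite set of \emph{sites}, each having a \emph{type}, together with $d$ matchings on the sites, which we call \emph{colors}. Two sites may be adjacent in several colors. Each type has an integer \emph{weight} in $[-7,7]$, and $W(\N)$ is the total weight of the sites. The \emph{$j$-ball} at a site is the rooted network formed by the sites within distance $j$ and the edges having an end at distance less than $j$.

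A \emph{family of models} is a set of networks, with finitely many types in all, in each of which all $d$ matchings are perfect. Given such a family, a site of an arbitrary network is a \emph{fault} if its $r$-ball is not isomorphic to any $r$-ball in a model. Theorem~\ref{thm:dense} follows from two propositions.

\begin{prop}\label{prop:networks}
There is an absolute constant $P\ge1$ such that the following holds for every sufficiently large integer $L$ and every integer $E$ with $\theta:=wL-E\in[0,3)$. There is a family of models with at most $L^2$ types such that:
\begin{enumerate}[(a)]
\item for every large multiple $N$ of $2L$, some model $\N$ with $N$ sites has $3W(\N)-\theta N\le g(LN)+3$;
\item every network $\N$ with $N$ sites and $k$ faults has $3W(\N)-\theta N+Pk\ge g(LN)-O(1)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:graphs}
For every $P\ge1$ there are arbitrarily large integers $L$, each with an integer $E$ satisfying $\theta:=wL-E\in[0,3)$, for which the following holds. For every nonempty family of models with at most $L^2$ types, there are a connected graph $F$ with $\delta_F=\delta$ and constants $C,\varepsilon>0$ such that:
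\begin{enumerate}[(a)]
\item $\wsat(LN+C,F)\le EN+3W(\N)+O(1)$ for every model $\N$ with $N$ sites;
\item for every large $n$ there is a network $\N$, with $N$ sites and $k$ faults, such that
\[
\wsat(n,F)-wn\ge3W(\N)-\theta N+Pk+\varepsilon|n-LN|.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $P$ from the first proposition, a large $L$ and its $E$ from the second, the models from the first, and $F$ from the second. The two parts (a) give $\wsat(LN+C,F)\le f(LN)+O(1)$ for all large multiples $N$ of $2L$. By~\eqref{eq:basic} and tameness, $\wsat(n,F)\le f(n)+O(1)$ for all $n$. The two parts (b) give
\[
\wsat(n,F)-wn\ge g(LN)+\varepsilon|n-LN|-O(1)\ge g(n)-O(1),
\]
where the last step uses $\omega(t)=o(t)$.
\end{proof}

\subsection{From functions to networks}

We prove Proposition~\ref{prop:networks}. A model with $N$ sites will count its own sites in binary and pay the amount that $f$ prescribes. The carries in this count are made in large batches, each held together by an expander, so that a few faults cannot change the result by much. We use the computation tableaux of Cook~\cite{Cook}, and the device of Papadimitriou and Yannakakis~\cite{PY} of keeping many copies consistent by an expander. Other results in this spirit include Olshanskii's realization of length functions in finitely presented groups~\cite{Ols} and the fault-tolerant tilings of Aharonov and Irani~\cite{AI}.

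Put
\[
B=2L,\quad L'=BL,\quad\alpha=\theta/3,\quad\beta=B\alpha-\floor{B\alpha},\quad E'=BE+3\floor{B\alpha},
\]
and define the subadditive function
\[
h(T)=\frac{f(L'T)-E'T}{3}=\beta T+\frac{g(L'T)}3.
\]
Let $q$ be an integer depending only on $f$, to be chosen below. Fix a positive integer $A$ with $|g(T)|\le AT/(\log T)^q$ for all $T\ge2$. For $j\ge0$ let
\[
t_j=\ceil{(AL'2^j)^{1/q}},\qquad s_j=4^{t_j}.
\]
Set $\beta_0=0$ and $\beta_j=\floor{2^j(L'f(s_j)/s_j-E')/3}$ for $j\ge1$. Since $|f(s_j)/s_j-w|\le1/(L'2^j)$, we have
\begin{equation}\label{eq:beta}
|\beta_j-2^j\beta|\le2\qquad(j\ge0).
\end{equation}

For $T\ge1$, put $T_0=T$ and define recursively
\[
x_j(T)=\floor{T_j/(2s_j)},\qquad a_j(T)=T_j-2s_jx_j(T),\qquad T_{j+1}=s_jx_j(T).
\]
Then $T=\sum_j2^ja_j(T)$ and $a_j(T)\le\min(2s_j,T/2^j)$. Also, $s_{j-1}$ divides both $s_j$ and $a_j(T)$ for $j\ge1$. If $s_j>\sqrt T$, then $2^j=\Omega_L((\log T)^q)$. Splitting the sum according to whether this happens gives $\sum_ja_j(T)=O_L(T/(\log T)^q)$. By~\eqref{eq:beta}, the integer
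\[
W_T=\ceil{h(T)}-\sum_ja_j(T)\beta_j
\]
is also $O_L(T/(\log T)^q)$.

\medskip\noindent\textbf{Batches.}
A \emph{token} is a nonempty binary word. We fix \emph{main tokens} $\tok0,\tok1,\dots$, where $\tok j$ has length $O(\log(j+2))$ and $\tok0$ has one letter. A \emph{piece} has a weight in $[-6,6]$, consumes some tokens, and produces some tokens. Pieces are grouped into \emph{batches} of two sorts.
\begin{itemize}
\item The \emph{$j$th carry batch} has $s_j$ pieces. Each consumes two tokens $\tok j$, produces one token $\tok{j+1}$, and has weight $\beta_{j+1}-2\beta_j$.
\item The \emph{closing batch for $T$} has as its number of pieces the least perfect square that is at least $\sum_ja_j(T)+|W_T|$. The first $a_0(T)$ pieces consume one $\tok0$ each, the next $a_1(T)$ consume one $\tok1$ each, and so on. The first $|W_T|$ pieces have weight $\operatorname{sign}W_T$, and the others have weight $0$.
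\end{itemize}
Identify the pieces of a batch $b$ with the elements of some $\Z_p^2$. For each $a\in\{1,\dots,4\}$ with $\pi_au\ne u$, piece $u$ also consumes a \emph{private token} encoding $(b,a,u)$ and produces the private token encoding $(b,a,\pi_au)$. Thus the private tokens of a complete batch cancel.

The \emph{description} of a piece is a word with several tracks. One track holds the name $(b,u)$, and the first letter records the weight. Eleven further tracks, each reserved either for consumed or for produced tokens, hold one token each, or none. Tokens are aligned at the left and followed by blanks.

There is a one-tape Turing machine, with a fixed alphabet and $O(\log L)$ states, that accepts exactly the descriptions of pieces. Indeed, it stores $L'$ and $E'$ in its states and evaluates the formulas above. Its \emph{tableau} on an input is the rectangular array whose rows are the successive configurations. Since $f$ is computable in polynomial time, there is an integer $D$, independent of $q$ and $L$, with the following property. The tableau has $O(t_j^D)$ cells for a piece of the $j$th carry batch, with a constant independent of $L$, and $O_L((\log T)^D)$ cells for a piece of the closing batch for $T$. For the latter bound, note that $s_j$ and $\beta_j$ are needed only when $j=0$ or $s_{j-1}\le T$. We now fix $q=4D$.

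\medskip\noindent\textbf{The models.}
For each large $M$ we build a model with $N=BM$ sites. First we construct a directed multigraph with labeled edges, in three layers.
\begin{enumerate}[1.]
\item Divide the sites into $M$ directed paths of $B$ sites each. A site records its position $i\in\{1,\dots,B\}$ and receives weight $\floor{i\alpha}-\floor{(i-1)\alpha}$. The first site of a path is a \emph{source}. We regard it as a row of one cell, producing one token $\tok0$.
\item Take $x_j(M)$ copies of the $j$th carry batch for each $j$, and one closing batch for $M$. Place the tableaux of all their pieces on disjoint sets of sites that are not sources, using edges labeled ``right'' and ``up''. A cell records its symbol, the state of the head if present, and the sides of the rectangle on which it lies. The bottom row holds the input, and its leftmost cell is the \emph{origin}. The origin receives the weight of the piece in addition to its path weight.
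\item Each token is now produced as often as it is consumed. Pair up the occurrences accordingly. For each pair, join the cells holding the $i$th letters, for every $i$, by an edge labeled with the two tracks. We call these edges a \emph{ladder}.
\end{enumerate}
There is room for the second layer. The $j$th carry batches have at most $M/2^{j+1}$ pieces in total, so all carry batches use
\[
O\Big(\sum_jM2^{-j}(L'2^j)^{1/4}\Big)=O(\sqrt L\,M)
\]
cells. The closing batch uses $o(M)$ cells. For large $L$ and $M$, this is less than $(B-1)M$.

The multigraph has no loops and has maximum degree at most $17$. Color its edges properly with $d$ colors. As $N$ is even, we can complete each color to a perfect matching by dummy edges. Let each site record the label and direction of its edge in each color, or the fact that this edge is a dummy. The recorded data and the weight form the type, so there are $O(L\log L)\le L^2$ types.

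The weights of the batches telescope to $\ceil{h(M)}$. So the model has weight $\floor{B\alpha}M+\ceil{h(M)}\le\alpha N+g(LN)/3+1$, which proves (a).

\medskip\noindent\textbf{Networks with faults.}
Let $\N$ have $N$ sites and $k$ faults. In the rest of this subsection, the constants in $O(k)$ are absolute. A site that is not a fault has all the properties of the models that can be read from a $3$-ball. These include the existence and uniqueness of the edges that its type calls for, the agreement of its data with that of its neighbors, the closing of the unit squares in tableaux and ladders, and the transition rule of the machine.

After deleting the faults, the first layer splits into path segments. A segment with fewer than $B$ sites is adjacent to a fault, so there are at most $dk$ such segments. Let $M$ be the number of complete segments, and call their sources \emph{good}. Then $0\le N-BM=O(Bk)$, all but $O(k)$ sources are good, and the total path weight is
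\begin{equation}\label{eq:paths}
\floor{B\alpha}M+\alpha(N-BM)+O(k).
\end{equation}

From each origin, walk right until reaching a fault or the right side. From each non-fault visited, walk up until reaching a fault or the top side. A non-fault has at most one incoming edge of each label, origins have no incoming right edge, and bottom cells have no incoming up edge. Hence the walks terminate, and walks in the same direction are disjoint except for final faults. Each fault ends at most $d$ walks. So for all but $O(k)$ origins, no fault is met. Call these origins \emph{good}. The walks from a good origin trace out an accepting tableau, whose bottom row describes a piece.

Each token at a good source or origin starts a ladder leading to another source or origin. If the latter is also good, then following the ladder shows that it holds the same token, with the opposite role. Define the \emph{imbalance} of a token as the number of times it is produced minus the number of times it is consumed, at good sources and origins. The absolute values of all imbalances then sum to $O(k)$.

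For a batch $b$, let $z_b(u)$ be the number of good origins describing piece $u$. The imbalances of the private tokens of $b$ are the differences $z_b(u)-z_b(\pi_au)$. By Lemma~\ref{lem:margulis}, adding and removing $O(k)$ pieces in total leaves only complete batches. This changes the weight and the imbalances by $O(k)$ in total.

Suppose that there are now $X_j$ copies of the $j$th carry batch and $Y_T$ closing batches for $T$. The imbalances of the main tokens are
\[
\Delta_0=M-2s_0X_0-\sum_TY_Ta_0(T),\qquad
\Delta_j=s_{j-1}X_{j-1}-2s_jX_j-\sum_TY_Ta_j(T)\quad(j\ge1),
\]
and $K:=\sum_j|\Delta_j|=O(k)$. Put $M'=\sum_TY_TT$, so that $M-M'=\sum_j2^j\Delta_j$. For $j\ge1$, the number $\Delta_j$ is a multiple of $s_{j-1}$. So if it is nonzero, then $s_{j-1}\le K$ and hence $2^{j-1}\le(\log K)^q$. It follows that
\[
|LN-L'M'|=O_L\big(k(\log(k+2))^q\big).
\]
By tameness, $g(L'M')\ge g(LN)-k-O_L(1)$.

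By the subadditivity of $h$ and~\eqref{eq:beta}, the total weight of the batches is
\[
\sum_TY_T\ceil{h(T)}+\sum_j\beta_j\Delta_j\ge h(M')+\beta(M-M')-2K=\beta M+\frac{g(L'M')}3-2K.
\]
Adding~\eqref{eq:paths} gives $W(\N)\ge\alpha N+g(LN)/3-O(k)-O_L(1)$. This proves (b), and with it Proposition~\ref{prop:networks}. \qed

\subsection{Pods and blocks}

We turn to Proposition~\ref{prop:graphs}. Each site and each edge of a network will be represented by a \emph{block} having about $w$ edges per vertex. A block is made of many \emph{pods}, so that a small disturbance affects only a few of them. As in the balanced graphs of Ruci\'nski and Vince~\cite{RV} and the construction in~\cite{AH}, we control the density of a pod by spreading edges evenly around a cycle.

\begin{lemma}\label{lem:pod}
There is $\kappa\in(0,1/3]$, depending only on $\delta$ and $w$, with the following property. For all large $\ell$ and all integers $e$ with $|e/\ell-(\delta-w)|\le\kappa$, there is a Hamiltonian graph with $\ell$ vertices, $e$ edges, maximum degree at most $\delta$ and girth greater than $1/\kappa$, in which every vertex set $S$ satisfies:
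\begin{enumerate}[(a)]
\item $e|S|/\ell-e(S)$ is at least $1+\kappa|S|$ if $0<|S|\le\ell/2$, and at least $\kappa(\ell-|S|)$ if $|S|>\ell/2$;
\item if $\partial S=2$, then $\min(|S|,\ell-|S|)\le1/\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_0=\delta-1-w$ and $\sigma=2(e-\ell)/\ell$. Choose $\kappa\le\min(1/3,\sigma_0/56)$ small enough that $\sigma_0\le\sigma\le\delta-2$. Take a graph from Lemma~\ref{lem:cubic} with $\sigma\ell$ vertices and girth greater than $\delta/\kappa$, and number its vertices along a Hamilton cycle. Its other edges form a perfect matching with $e-\ell$ edges.

Transfer this matching to a cycle on $\{1,\dots,\ell\}$ by giving vertex $i$ the matching ends with numbers in $(\floor{(i-1)\sigma},\floor{i\sigma}]$. Each vertex gets at most $\delta-2$ ends. The resulting graph comes from the cubic graph by subdividing edges and contracting paths with at most $\delta-2$ vertices, so its girth exceeds $1/\kappa$.

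Let $S$ be a nonempty proper subset consisting of $a$ intervals of the cycle. Then $\partial S\ge2a$, and the number of matching ends in $S$ is within $a$ of $\sigma|S|$. Summing degrees gives $2e(S)+\partial S\le2e|S|/\ell+a$, so $e|S|/\ell-e(S)\ge\partial S/4$.

Put $D=\min(|S|,\ell-|S|)$. In the cubic graph, the matching ends in $S$ define a cut with at most $\partial S$ edges and at least $\sigma D-a$ vertices on each side. So $6\,\partial S\ge\sigma D-\partial S/2$, and hence $\partial S\ge\sigma_0D/7\ge8\kappa D$. This proves (b), and also (a) unless $|S|<1/\kappa$. In that case $S$ induces a forest, and $e|S|/\ell-e(S)\ge1+\sigma|S|/2$.
\end{proof}

Fix $\lambda=\ceil{4\delta^2/\kappa}$, a multiple $\mu$ of $3$ with $\mu\ge2\delta/\kappa$ and $(2w-\delta)\mu\ge2\lambda$, and $\nu=3\delta\mu$. Let $R$ be large in terms of these constants and $P$. Put $\ell=\mu R$ and $V=R\ell+\binom R2$.

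A \emph{block} $I$ has $V$ vertices. It consists of $R$ \emph{pods} $X_1,\dots,X_R$, which are graphs from Lemma~\ref{lem:pod}, and one \emph{joint} for each pair of pods. Each pod is attached to its $R-1$ joints and to some \emph{outer hubs}, which are not in $I$, so that all its vertices have degree exactly $\delta$. The \emph{hubs} of a pod are its joints and outer hubs. The \emph{multiplicity} of a hub in a pod is its number of neighbors there. The edges of the block are the edges with an end in a pod. We require the following.
\begin{enumerate}[(B1)]
\item The number $e_i$ of edges inside $X_i$ is a multiple of $3$, and $\xi_i:=\delta\ell-e_i-w(\ell+(R-1)/2)$ satisfies $|\xi_i|\le6$.
\item All multiplicities are multiples of $3$. Those of joints lie in $[\lambda,\nu)$. Those of outer hubs are prescribed numbers greater than $\nu$, whose sum in each pod is $O(R^{2/3})$.
\end{enumerate}

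Such blocks exist. Indeed, $e_i/\ell=\delta-w-\eta_i$, where $\eta_i=(w(R-1)/2+\xi_i)/\ell\in[0,\kappa/2]$, so Lemma~\ref{lem:pod} applies. The number $\delta\ell-2e_i$ of edges from $X_i$ to hubs is a multiple of $3$ between $2\lambda R$ and $\delta\mu R$. After serving the outer hubs, divide the rest among the joints in multiples of $3$, as equally as possible. All multiplicities are $o(R)$, while $\Omega(R)$ pod vertices each need between $1$ and $\delta$ edges. So the Gale--Ryser theorem provides the attachments without parallel edges.

For $S\subseteq I$, let $m(S)$ be the number of edges of the block with an end in $S$, and put $\varphi(S)=m(S)-w|S|$. Then $\varphi(I)=\sum_i\xi_i$. Hence $m(I)$ can be chosen to be any multiple of $3$ within $3R$ of $wV$. Call $S$ \emph{large} if $|S\cap X_i|>\ell/2$ for more than $R/2$ indices $i$.

\begin{lemma}\label{lem:balance}
There is $c\in(0,1/2]$, depending only on $\delta$ and $w$, such that for every block $I$ and every nonempty $S\subseteq I$:
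\begin{enumerate}[(a)]
\item if $S$ is not large, then $\varphi(S)-1\ge c\,m(S)$;
\item if $S$ is large, then $\varphi(S)\ge\varphi(I)+c|I\sm S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_i=S\cap X_i$, $D_i=\min(|S_i|,\ell-|S_i|)$ and $D=\sum_iD_i$. Let $U=\{i:|S_i|>\ell/2\}$ and $u=|U|$. Let $b$ count the edges from joints in $S$ to pod vertices outside $S$. Let $z$ count the joints outside $S$ whose two pods are both indexed by $U$. Then $m(S)=b+\sum_i(\delta|S_i|-e(S_i))$. By Lemma~\ref{lem:pod}(a),
\[
\delta|S_i|-e(S_i)-w|S_i|\ge
\begin{cases}
1+\kappa D_i&\text{if }i\notin U\text{ and }S_i\ne\emptyset,\\
w(R-1)/2+\xi_i+\kappa D_i/2&\text{if }i\in U.
\end{cases}
\]
The set $S$ contains $\binom u2-z+j$ joints, where $j$ counts those having a pod not indexed by $U$. Each of these $j$ joints sends at least $\lambda$ edges to such a pod. So $\lambda j\le\delta D+b$, which gives $wj\le\kappa D/4+b/2$. Let $\chi=1$ if $S_i\ne\emptyset$ for some $i\notin U$, and $\chi=0$ otherwise. Summing, we obtain
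\[
\varphi(S)\ge\frac{wu(R-u)}2+\sum_{i\in U}\xi_i+\frac{\kappa D}4+\frac b2+wz+\chi.
\]

If $u\le R/2$, this is at least $\chi+\Psi$, where $\Psi=uR/4+\kappa D/4+b/2$. If $\chi=0$, then $u\ge1$ or $b\ge\lambda$, so $\Psi\ge2$. In either case $\varphi(S)-1\ge\Psi/2$. Since $m(S)\le\delta(u\mu R+D)+b$, part (a) follows.

If $u>R/2$, we get $\varphi(S)-\varphi(I)\ge(R-u)R/4+\kappa D/4+z$. Since $|I\sm S|\le(R-u)(\mu+1)R+D+z$, part (b) follows.
\end{proof}

\subsection{The graph $F$}

Put $L=(1+d/2)V$ and $s=\floor{R^{1/3}}$. Choose a multiple $m_1$ of $3$ such that $y:=m_1-1-wV$ satisfies $0\le y-16P(d+1)^r<3$. Then choose a multiple $m_0$ of $3$ such that
\[
\theta:=wL-E\in[0,3),\qquad\text{where }E=(m_0-1)+\tfrac d2(m_1-1).
\]
Both $m_0$ and $m_1$ are within $O(y)$ of $wV$.

Now let a family of models with at most $L^2$ types be given. As $R$ is large, we can assign to the types $\tau$ distinct nonempty sets $\Sigma_\tau\subseteq\{d+1,\dots,s\}$. Fix one block for each type and one for each color, as follows.
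\begin{itemize}
\item The \emph{site block} of type $\tau$ has $m_0+3\operatorname{wt}(\tau)$ edges, where $\operatorname{wt}(\tau)$ is the weight of $\tau$. It is attached to a clique with distinguished vertices $k_1,\dots,k_s$. Each of its pods has the outer hubs $k_j$ for $j\in\Sigma_\tau$, with multiplicities $\nu+3j$. The joint between its pods $X_i$ and $X_{i+1}$, with indices modulo $R$, is its $i$th \emph{ring joint}.
\item The \emph{link block} of color $a\in\{1,\dots,d\}$ has $m_1$ edges and is attached to two site blocks. Its $i$th pod has two outer hubs, namely the $i$th ring joints of these blocks, both with multiplicity $\nu+3a$.
\end{itemize}
The \emph{kind} of a block is its type or color. The multiplicities in any one pod determine the kind of its block, and show which of its hubs are joints of that block. We have
\begin{equation}\label{eq:costs}
\varphi(I)-1=y\ \text{ for a link block},\qquad
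\varphi(I)-1=3\operatorname{wt}(\tau)-\frac{dy}2-\theta\ \text{ for a site block of type $\tau$}.
\end{equation}

To \emph{realize} a network on a clique, attach a site block for each site and a link block for each edge. An \emph{atom} is one of the following: the clique $K_V$; a \emph{site atom}, which is one site realized on $K_V$; or a \emph{link atom}, which is two sites and an edge between them realized on $K_V$. The \emph{own block} of a site atom is its site block, and that of a link atom is its link block. In an atom, the pods are the components of the subgraph induced by the vertices of degree $\delta$. All other vertices have degree greater than $\delta+1$.

The graph $F$ consists of a clique $K$ of order $3V$, containing $k_1,\dots,k_s$, and the following gadgets, which are disjoint outside $K$.
\begin{enumerate}[(G1)]
\item For each site atom and each link atom, a realization of its network on $K$.
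\item For each isomorphism class $\Pi$ of $2r$-balls in models, and each vertex $x$ of the site block of its root: a realization of $\Pi$ on $K$, and one extra edge from $x$ to $K$.
\item For each color and each vertex $x$ of its link block: a copy of that block with its $2R$ outer hubs placed in $K\sm\{k_1,\dots,k_s\}$, and one extra edge from $x$ to $K$.
\end{enumerate}
The extra edges are called \emph{triggers}. Their ends in $K$ are chosen to be neither distinguished vertices nor outer hubs of the gadget.

The graph $F$ is connected and has minimum degree $\delta$. Every edge of $F$ that is not a trigger lies in a copy of an atom that contains no trigger. For (G3), this holds because the two site blocks can be embedded in $K$.

\begin{proof}[Proof of Proposition~\ref{prop:graphs}(a)]
Realize the model $\N$ on a clique $K^*$ of order $C=2|V(F)|$, and delete one edge from each block. This graph has $LN+C$ vertices and $EN+3W(\N)+\binom C2$ edges. We may use any one gadget at a time, embedding the rest of $F$ in $K^*$.

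Using (G1), restore the deleted edges of the site blocks, and then those of the link blocks. Using (G2), join every vertex of a site block to all undistinguished vertices of $K^*$. By the clique rule, $K^*$ and the site blocks become one clique. Using (G3), join every vertex of a link block to all of $K^*$. The clique rule adds all remaining edges.
\end{proof}

\subsection{The lower bound}

It remains to prove Proposition~\ref{prop:graphs}(b). As in~\cite{TZ,AH}, we charge the edges of a weakly saturated graph to the moments at which its vertices are first used. We also keep track of the pods that have not yet been disturbed.

Let $G$ be weakly $F$-saturated on $n\ge V$ vertices. Fix a process $G=G_0\subset G_1\subset\dots\subset K_n$, and for each $i\ge1$ fix a copy of $F$ in $G_i$ through the new edge $e_i$. We reveal the edges of $K_n$ in rounds $i=0,1,\dots$, writing $\Gamma$ for the graph of edges revealed so far. Round $i$ has two stages.
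\begin{itemize}
\item If $e_i$ is a trigger in the chosen copy of $F$, reveal it. This is a \emph{trigger step}.
\item Go through the copies $Q$ of atoms that lie in $G_i$ but not in an earlier graph of the process. Take cliques first, then site atoms, then link atoms. For each $Q$, reveal the set $A$ of its edges that are not yet in $\Gamma$. This is an \emph{atom step}.
\end{itemize}
Each $e_i$ is revealed in round $i$, so $A$ contains at most one edge outside $G$. At a trigger step, all non-trigger edges of the chosen copy of $F$ are already in $\Gamma$. At the end, $\Gamma=K_n$.

At an atom step, let $S$ be the set of \emph{fresh} vertices of $Q$, meaning those not yet incident with an edge of $\Gamma$. If $Q$ is not a clique, our ordering ensures that $A$ and $S$ lie in its own block. Define the \emph{cost} of the step to be $\max(|A|-1,0)-w|S|$. Each vertex is fresh in exactly one atom step, so
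\begin{equation}\label{eq:sumcost}
e(G)-wn\ge\sum_{\text{atom steps}}\text{cost}.
\end{equation}

At some steps we will \emph{register} the own block of $Q$. Each pod of a registered block is \emph{clean} or \emph{dirty}, and a dirty pod stays dirty. A vertex is \emph{clean} if it lies in a clean pod, or is the joint between two clean pods of a registered block. We maintain the following invariants.
\begin{enumerate}[({I}1)]
\item A clean vertex lies in only one registered block.
\item Every vertex of a clean pod has degree $\delta$ in $\Gamma$.
\item Every neighbor in $\Gamma$ of a clean joint lies in a clean pod.
\end{enumerate}
In particular, no vertex of a copy of $K_V$ in $\Gamma$ is clean.

\begin{claim}\label{cl:recognize}
Suppose the invariants hold, and let $Q$ be a copy of an atom with at most one edge $e$ outside $\Gamma$.
\begin{enumerate}[(a)]
\item Every clean pod that meets $Q$ is a pod of $Q$, with the same incident edges.
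\item Every clean joint in $Q$ is a joint of $Q$. The edge $e$, if it exists, has no clean end.
\item If a block $J$ of $Q$ contains a clean vertex of a registered block $I$, then $J$ has the same kind as $I$. It contains all clean pods of $I$ as pods, and all clean joints of $I$ as the joints between them.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Let $X$ be a clean pod with $X'=X\cap V(Q)\ne\emptyset$. The vertices of $X'$ have degree at most $\delta+1$ in $Q$, so they have degree exactly $\delta$. Thus $Q$ uses all edges of $\Gamma$ at a vertex of $X'$, except that it omits exactly one at each end of $e$.

Suppose $X'\ne X$. Since $X$ is Hamiltonian, exactly two edges of $X$ leave $X'$, the set $X'$ is an interval of the Hamilton cycle, both ends of $e$ are in $X'$, and no other edge at $X'$ is omitted. So $X'$ spans a cycle inside a pod of $Q$, whence $|X'|>1/\kappa$. By Lemma~\ref{lem:pod}(b), $|X\sm X'|\le1/\kappa$. Every hub of $X$ then has more than $\delta$ neighbors in $X'$ within $Q$, so it is not a pod vertex of $Q$. Hence $X'$ is a whole pod of $Q$, which is impossible as $|X'|<\ell$.

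So $X'=X$. An omitted edge inside $X$ would have the same ends as $e$, which is absurd. Thus at most two edges are omitted, and they go to hubs. As before, $X$ is a pod of $Q$. If an edge to a hub were omitted, the multiplicity of that hub would drop by $1$ or $2$, contradicting (B2). So nothing is omitted, and $e$ has no end in $X$.

(b) Let $h$ be a clean joint in $Q$. By (I3) and (a), all its neighbors in $Q\cap\Gamma$ are pod vertices of $Q$, and $h$ is a hub of their pods. So $h$ is not in the clique of $Q$, and it is a joint of $Q$. Each pod of $Q$ adjacent to $h$ sends at least $\lambda-1$ edges of $\Gamma$ to $h$, so it is a clean pod. By (a), $e$ is not incident with $h$.

(c) Suppose that a clean joint $h$ of $I$ is a joint of $J$. As we just saw, its two pods in $J$ are clean pods. It has multiplicity less than $\nu$ in them, so it is a joint of their registered blocks. By (I1), they are its two pods in $I$. It follows that $J$ always contains a clean pod $X$ of $I$, and the multiplicities in $X$ show that the kinds agree. If $X''$ is another clean pod of $I$, the joint between $X$ and $X''$ is clean and has multiplicity less than $\nu$ in $X$. It is therefore a joint of $J$, and $X''$ is a pod of $J$.
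\end{proof}

In the situation of (c), we say that $J$ \emph{matches} $I$. Two disjoint blocks cannot match the same $I$. Also, one block cannot match two registered blocks that each have more than $R/2$ clean pods.

\medskip\noindent\textbf{Maintaining the invariants.}
We use two operations. To \emph{soil} a pod, mark it dirty and spoil its outer hubs. To \emph{spoil} a vertex, do nothing if it is not clean; otherwise soil the pod containing it or, if it is a joint, one of its two pods. Outer hubs of site blocks are never clean. A clean outer hub of a link block is a joint of a registered site block, by Claim~\ref{cl:recognize}. So each operation makes at most three pods dirty. Both operations preserve the invariants.

There are three cases for an atom step.
\begin{enumerate}[1.]
\item \emph{$S=\emptyset$ and $|A|\le1$.} We do nothing. The cost is $0$, and the invariants persist by Claim~\ref{cl:recognize}(b).
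\item \emph{$Q$ has an own block $I$, and $S$ is large in $I$.} Put $Y=I\sm S$. Spoil the vertices of $Y$. Register $I$, soil each of its pods that meets $Y$ or has a joint in $Y$, and declare its other pods clean. All newly clean vertices are fresh. An old clean vertex that gains edges is an outer hub of $I$, and its new neighbors lie in a clean pod. So the invariants persist. At most $9|Y|$ pods become dirty. By Lemma~\ref{lem:balance}(b), the cost is at least $\varphi(I)-1+c|Y|$.
\item \emph{Otherwise.} Spoil both ends of every edge in $A$. The invariants persist, and at most $6|A|$ pods become dirty. The cost is at least $c|A|$. This is clear if $S=\emptyset$. If $Q$ is a clique and $S\ne\emptyset$, it follows from $|A|\ge|S|(V-1)/2$. In the remaining case it follows from Lemma~\ref{lem:balance}(a) and $|A|\ge m(S)$.
\end{enumerate}

At a trigger step, the end of the trigger in the clique is not clean. If its other end is a clean vertex of a registered block $I$, we mark all pods of $I$ dirty and say that $I$ is \emph{absorbed}. By Claim~\ref{cl:recognize}, the block of the gadget that contains this end matches $I$. So if $I$ is a site block, the gadget is of the form (G2), and the block of its root matches $I$. If $I$ is a link block, the gadget is of the form (G3). In both cases the outer hubs of the clean pods of $I$ lie in a copy of $K_V$ in $\Gamma$, so they are not clean. The invariants again persist.

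\medskip\noindent\textbf{Extracting a network.}
Let $Z$ be the sum of $|Y|$ over the steps of case 2 and of $|A|$ over the steps of case 3. A registered site block is \emph{light} if it is absorbed while more than $3R/4$ of its pods are clean, and \emph{heavy} otherwise. Let there be $N$ light site blocks, $N'$ heavy ones, and $b$ registered link blocks. No pod is clean at the end, so at least $R/4$ pods of each heavy block were soiled. Hence
\begin{equation}\label{eq:sizes}
N'\le36Z/R,\qquad|n-V(N+N'+b)|\le Z.
\end{equation}
The second inequality counts fresh vertices, using $|S|\le|A|$ in case 3.

A registered link block $\Lambda$ came with two site blocks in its atom. Call a light block $T$ an \emph{end} of $\Lambda$ if one of these two blocks matched $T$ just before $\Lambda$ was registered. Thus $\Lambda$ has at most two ends. Call $\Lambda$ \emph{proper} if it has two ends and is the only link block of its color at each of them. Let $\N$ be the network whose sites are the light blocks and whose edges are the proper link blocks.

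\begin{claim}\label{cl:follow}
Suppose that at some moment $\Gamma$ contains a link atom with site blocks $J,J'$ and a link block of color $a$, and that $J$ matches a light block $T$. Then $T$ is an end of a registered link block of color $a$. If moreover $T$ has a neighbor $T'$ of color $a$ in $\N$, and $T'$ is already registered and not yet absorbed, then $J'$ matches $T'$.
\end{claim}
\begin{proof}
More than $3R/4$ pods of $T$ are clean, so more than $R/2$ ring joints of $J$ are clean joints of $T$. Let $h$ be one of them. By (I3) and Claim~\ref{cl:recognize}, the pod of the link block at $h$ is a clean pod of a registered link block $\Lambda$ of color $a$, and the link block matches $\Lambda$. The vertex $h$ is an outer hub of $\Lambda$ and was clean when $\Lambda$ was registered. So $T$ is an end of $\Lambda$.

In the second situation $\Lambda$ must be the proper link block between $T$ and $T'$. The two site blocks that came with $\Lambda$ contain all vertices of $T$ and $T'$ that are now clean. In each of them, more than $R/2$ ring joints are clean joints of $T$ or $T'$, respectively. So some pod of $\Lambda$ has one outer hub that is a clean joint of $T$, and another, $h'$, that is a clean joint of $T'$. This pod is clean by (I3) and (I1), so it is a pod of our link atom, and $h'\in J\cup J'$. Since $J$ matches $T$, it cannot match $T'$. Hence $J'$ matches $T'$.
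\end{proof}

Apply the first assertion at the moment when a light block is absorbed. It shows that every light block is an end of a link block of each color. So $u:=2b-dN$ is nonnegative. More precisely, $u=u_1+u_2$, where $u_1$ is the number of missing ends of link blocks, and $u_2$ is the number of link blocks beyond the first, summed over all pairs of a light block and a color. At most $u_1+2u_2\le2u$ link blocks are improper. Call a site of $\N$ \emph{deficient} if it misses some color. There are at most $4u$ deficient sites.

\begin{claim}\label{cl:faults}
Every fault of $\N$ is within distance $r$ of a deficient site.
\end{claim}
\begin{proof}
Suppose that the $r$-ball $\mathcal B$ at a site $T_0$ contains no deficient site. Let $T_1$ be the first site of $\mathcal B$ to be absorbed, and consider the moment just before this happens. Then $\Gamma$ contains a realization of a $2r$-ball $\Pi$ of a model, whose root matches $T_1$. No site of $\mathcal B$ has been absorbed yet.

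Suppose that a site $x$ of $\Pi$, at distance less than $2r$ from the root, matches $T\in\mathcal B$, and let $T'\in\mathcal B$ be the neighbor of $T$ in color $a$. The first paragraph of the proof of Claim~\ref{cl:follow} shows that the link block between $T$ and $T'$ is already registered, and hence so is $T'$. By that claim, the neighbor of $x$ in color $a$ matches $T'$.

Following a shortest path from $T_1$ to $T_0$, we find a site $x_0$ of $\Pi$, within distance $r$ of the root, that matches $T_0$. For every sequence of at most $r$ colors, the corresponding walks from $x_0$ and from $T_0$ then end at matching sites. Matching is one-to-one in both directions and preserves types. So $\mathcal B$ is isomorphic to the $r$-ball at $x_0$ in the model, and $T_0$ is not a fault.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}(b)]
Take $G$ with $\wsat(n,F)$ edges. By Claim~\ref{cl:faults}, the number of faults of $\N$ satisfies $k\le4u(d+1)^r$, so $yu/4\ge Pk$. By~\eqref{eq:costs} and~\eqref{eq:sumcost},
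\begin{align*}
e(G)-wn&\ge cZ+yb+3W(\N)-\Big(\frac{dy}2+\theta\Big)N-\Big(\frac{dy}2+24\Big)N'\\
&\ge3W(\N)-\theta N+Pk+\frac{yu}4+\frac{cZ}2.
\end{align*}
The last step uses $N'\le36Z/R$ and the fact that $c$ and the bound on $y$ do not depend on $R$. Finally, \eqref{eq:sizes} gives
\[
|n-LN|\le Z+V(N'+u/2)=O_R(Z+u).
\]
So $yu/4+cZ/2\ge\varepsilon|n-LN|$ for some $\varepsilon>0$ independent of $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:dense}.

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} does not describe all weak saturation functions, because it assumes tameness. The proof uses the bound $\omega(t)=O(t/(\log t)^C)$ for only one exponent, $C=4D+1$, which depends on the degree of the running time of $f$. It does not reach error terms that are closer to linear, such as $n/\log\log n$. The reason is that every piece of a batch carries its own name, so a batch of $s$ pieces needs $s$ times a power of $\log s$ sites. We have not been able to remove this loss.

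\begin{question}
Does Theorem~\ref{thm:dense} remain true if the hypothesis on $\omega$ is weakened to $\omega(t)=o(t)$?
\end{question}

The graphs in Theorem~\ref{thm:dense} are connected, but they are very large and their degrees are far from equal. It would be interesting to know whether Tuza's conjecture holds for regular graphs, or for bipartite graphs.

\end{document}
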